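\documentclass{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand\CC{\mathbb C}\newcommand\QQ{\mathbb Q}\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}\newcommand\NN{\mathbb N}
\newcommand\bG{\mathbf G}\newcommand\bB{\mathbf B}\newcommand\bT{\mathbf T}
\newcommand\bP{\mathbf P}\newcommand\bL{\mathbf L}
\newcommand\hG{{\hat G}}\newcommand\hL{{\hat L}}
\newcommand\cK{\mathcal K}\newcommand\cL{\mathcal L}\newcommand\cO{\mathcal O}
\newcommand\cD{\mathcal D}\newcommand\cM{\mathcal M}
\newcommand\fp{\mathfrak p}\newcommand\fP{\mathfrak P}
\newcommand\one{\mathbf 1}
\DeclareMathOperator\Spec{Spec}\DeclareMathOperator\Proj{Proj}
\DeclareMathOperator\Frac{Frac}\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\SL{SL}\DeclareMathOperator\GL{GL}

\begin{document}

\title{Finite reduction formulas for branching multiplicities}
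\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an embedding $G\subset\hG$ of connected reductive groups, a nonzero Schubert coefficient $c$ defines a face of the Horn cone. The multiplicities on this face were related to those of Levi subgroups by Ressayre for $c=1$, and by Chaput and Ressayre for $c=2$. We treat every embedding and every $c\geq1$. The multiplicity function on the face is a linear combination, with periodic coefficients, of finitely many translates of the Levi multiplicity function. There is a converse formula with constant integer coefficients. We show that the periodic coefficients cannot be avoided, and that the shape of the formula for $c=2$ does not persist for $c=3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G\subset\hG$ be complex connected reductive groups. The restrictions to $G$ of the irreducible $\hG$-modules are described by multiplicities $m_G(\zeta)$, indexed by the dominant weights $\zeta$ of $G\times\hG$. The weights of nonzero multiplicity generate the \emph{Horn cone}. A one-parameter subgroup $\tau$ of $G$ defines flag varieties $G/P\subset\hG/\hat P$ and Levi subgroups $L\subset\hL$, with their own multiplicities $m_L$. Let $v$ index a pair of Schubert classes of these two varieties, with intersection number $c$ on $G/P$. If $c\neq0$, the equation
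\begin{equation}\label{eq:face}
\langle v^{-1}\zeta,\tau\rangle=0
\end{equation}
cuts out a face of the Horn cone. The reduction problem asks how to recover $m_G$ on this face from $m_L$.

For $c=1$ one has $m_G(\zeta)=m_L(v^{-1}\zeta)$. This was proved for Littlewood--Richardson coefficients in \cite{KTT,DW}, for tensor products in \cite{Ro}, and in general in \cite{Re21}. The next case is due to Chaput and Ressayre.

\begin{theo}[\cite{CR}]\label{th:CR}
If $c=2$, there is an explicit dominant weight $\theta$ such that, on the face,
\begin{equation}\label{eq:CR}
m_L(v^{-1}\zeta)=m_G(\zeta)+m_G(\zeta-\theta).
\end{equation}
\end{theo}

When the Schubert classes are Levi-movable, they invert \eqref{eq:CR} and write $m_G(\zeta)$ as an alternating sum whose length grows with $\zeta$. Their proof depends on double covers being cyclic, and they leave the case $c\geq3$ open.

\medskip

Tensor products for $\GL_n$ suggest what to look for. There $v$ is given by three $r$-element subsets $I,J,K$ of $\{1,\dots,n\}$, and \eqref{eq:face} reads $|\lambda_I|+|\mu_J|=|\nu_K|$. The multiplicative formulas of Ressayre \cite{Re11} imply that on this face
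\begin{equation}\label{eq:LR}
c_{\lambda,\mu}^{\nu}=\frac1c\;c_{\lambda_I,\mu_J}^{\nu_K}\cdot
c_{\lambda_{\overline I}+\delta_I,\ \mu_{\overline J}+\delta_J}^{\nu_{\overline K}+\delta_K},
\end{equation}
for some fixed partitions $\delta_I,\delta_J,\delta_K$; see Section~\ref{sec:LR}. Here a dominant weight is \emph{added}, and the shift may leave the face. We prove that finitely many shifts of this kind always suffice.

\begin{theo}\label{th:intro}
Let $G\subset\hG$ and $c\geq1$ be arbitrary. There are finitely many dominant weights $\delta$ of $L\times\hL$ and periodic functions $a_\delta$ with rational values such that
\[
m_G(\zeta)=\sum_\delta a_\delta(\zeta)\,m_L(v^{-1}\zeta+\delta)
\]
for every dominant weight $\zeta$ satisfying \eqref{eq:face}. Conversely, there are finitely many dominant weights $\theta$ of $G\times\hG$ and integers $b_\theta$ such that, for the same $\zeta$,
\[
m_L(v^{-1}\zeta)=\sum_\theta b_\theta\,m_G(\zeta+\theta).
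\]
\end{theo}

The first formula adds to \cite{CR} already for $c=2$, since it needs no Levi-movability and its length does not depend on $\zeta$. We give an explicit period for the $a_\delta$, and we show that they can be taken constant whenever $m_G$ is piecewise polynomial on the face. The two Schubert classes need not have complementary dimensions: it is enough that their product is nonzero.

Kronecker coefficients show that the form of the statement cannot be simplified in two natural ways (Proposition~\ref{prop:sharp}). Constant coefficients $a_\delta$ do not suffice in general. Moreover, for $c=3$ there may be no formula that subtracts dominant weights as \eqref{eq:CR} does, even with arbitrarily many terms of arbitrary signs. On the other hand, Theorem~\ref{th:intro} is an existence statement. Unlike Theorem~\ref{th:CR}, it gives no closed expression for the shifts and the coefficients, which we compute only in examples.

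\medskip

We regard $m_G$ and $m_L$ as Hilbert functions of multigraded algebras $A_G$ and $A_L$. Along the face, $A_L$ is finite over $A_G$. Using the polyhedral divisors of Altmann and Hausen \cite{AH}, we express $m_G$ on the face through Hilbert functions of suitable $A_L$-modules. Equivariant $K$-theory turns these functions into combinations of translates of $m_L$, but only far from the walls of the dominant chamber. The face may well lie inside these walls. The formula is extended to them by a uniqueness statement for piecewise quasi-polynomial functions (Lemma~\ref{lem:unique}), and this is where dominant shifts are needed.

\tableofcontents

\section{Main results}

\subsection{Notation}

\subsubsection{Algebraic groups}
We allow any morphism $G\to\hG$ with finite kernel. We assume that both derived subgroups are simply connected, which can be arranged by passing to finite covers. Choose compatible maximal tori and Borel subgroups $T\subset B\subset G$ and $\hat T\subset\hat B\subset\hG$. Let $\tau$ be a one-parameter subgroup of $T$, dominant for both groups. Let $P$ be the group of $g\in G$ such that $\lim_{t\to0}\tau(t)g\tau(t)^{-1}$ exists, and let $L$ be the centralizer of $\tau$. Define $\hat P$ and $\hL$ in the same way. The derived subgroups of $L$ and $\hL$ are again simply connected.

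Bold letters denote products: $\bG=G\times\hG$, and likewise $\bT,\bB,\bP,\bL$. Let $\Lambda$ be the character group of $\bT$, let $\cK\subset\Lambda_\RR$ be the dominant chamber, and let $\cK^\circ$ be its interior. For $\zeta\in\Lambda\cap\cK$, let $V_\zeta$ be the irreducible $\bG$-module of highest weight $\zeta$ and set
\[
m_G(\zeta)=\dim V_\zeta^{G},
\]
where $G$ acts diagonally. Set $m_G(\zeta)=0$ for $\zeta\notin\cK$. The function $m_L$ on $\Lambda$ is defined in the same way from $L\to\bL$.

Let $e$ be the least positive integer that kills the torsion of $X(T)/\ZZ\Xi$ for every set $\Xi$ of weights of $T$ in the Lie algebra of $\hG$. For tensor products of $\GL_n$, one has $e=1$.

\subsubsection{Schubert classes}
Let $v$ be an element of the Weyl group of $\bG$, of minimal length in its coset $vW_\bL$. Let $\iota:G/P\to\bG/\bP$ be the diagonal map. Our only assumption is
\begin{equation}\label{eq:hyp}
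\iota^*[\overline{\bB v\bP/\bP}]\neq0\quad\text{in }A^*(G/P).
\end{equation}
If $\ell(v)=\dim\hG/\hat P$, this class is $c\,[\mathrm{pt}]$ and \eqref{eq:hyp} means $c\geq1$. We set
\[
\Sigma=\{\zeta\in\cK:\langle v^{-1}\zeta,\tau\rangle=0\},
\]
and we denote by $F$ the intersection of $\Sigma$ with the Horn cone.

\subsubsection{Quasi-polynomials}
A \emph{cone} is a closed convex rational polyhedral cone in $\Lambda_\RR$; it may contain lines. A \emph{quasi-polynomial} is a function $\Lambda\to\QQ$ that is polynomial on each coset of some subgroup of finite index, called a \emph{period lattice}. A function is \emph{piecewise quasi-polynomial on a cone $\sigma$} if it vanishes outside $\sigma$, and $\sigma$ is a finite union of cones on each of which it agrees with a quasi-polynomial. Note that the pieces are closed. \emph{Piecewise polynomial} functions are defined likewise.

The function $\one_F\,m_G$ is piecewise quasi-polynomial on $F$. This goes back to \cite{MS}, and also follows from Section~\ref{sec:AH}. A common period lattice for the pieces of such a description will be called a \emph{period lattice of the face}.

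\subsection{The reduction formulas}

\begin{theo}\label{th:main}
Assume \eqref{eq:hyp}. Let $\Lambda'$ be $e\Lambda$, or any period lattice of the face. There are finitely many $\bL$-dominant weights $\delta$ and functions $a_\delta:\Lambda/\Lambda'\to\QQ$ such that
\[
m_G(\zeta)=\sum_\delta a_\delta(\zeta)\,m_L(v^{-1}\zeta+\delta)\qquad\text{for all }\zeta\in\Lambda\cap\Sigma.
\]
\end{theo}

\begin{theo}\label{th:converse}
Assume \eqref{eq:hyp}. There are finitely many $\bG$-dominant weights $\theta$ and integers $b_\theta$ such that
\[
m_L(v^{-1}\zeta)=\sum_\theta b_\theta\,m_G(\zeta+\theta)\qquad\text{for all }\zeta\in\Lambda\cap\Sigma.
\]
\end{theo}

These theorems are proved in Section~\ref{sec:proofs}, and the next proposition in Section~\ref{sec:kron}.

\begin{prop}\label{prop:sharp}
For $\SL_n\times\SL_n\to\SL_{n^2}$ and $n\geq2$, there is a pair $(\tau,v)$ with $c=n$ and the following properties.
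\begin{enumerate}
\item For $n=2$, the functions $a_\delta$ of Theorem~\ref{th:main} cannot all be constant.
\item For $n=3$, there is no finite family of dominant weights $\theta$ and rational numbers $b_\theta$ such that $m_L(v^{-1}\zeta)=\sum_\theta b_\theta\,m_G(\zeta-\theta)$ on $\Lambda\cap\Sigma$.
\end{enumerate}
\end{prop}

\section{Preliminaries on graded algebras}

\subsection{Extending an identity to the walls}

For a cone $\sigma$ and $\epsilon\in\Lambda_\RR$, set
\[
\sigma^\epsilon=\{x\in\Lambda_\RR: x+t\epsilon\in\sigma\text{ for all small }t>0\}.
\]
If $\sigma$ is defined by inequalities $\ell\geq0$, then $\sigma^\epsilon$ is obtained by making strict those with $\ell(\epsilon)<0$. Hence, for $\eta\in\sigma$ and small $s>0$,
\begin{equation}\label{eq:eps}
\sigma^\epsilon+\sigma\subset\sigma^\epsilon\subset\sigma,\qquad \sigma^\eta=\sigma,\qquad\sigma^{\epsilon+s\eta}=\sigma^\epsilon.
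\end{equation}
We call a function on $\Lambda$ \emph{$\epsilon$-continuous} if it is a finite sum of functions $q\,\one_{\sigma^\epsilon}$, with $q$ a quasi-polynomial and $\sigma$ a cone. The operation $\sigma\mapsto\sigma^\epsilon$ commutes with finite unions and intersections. By inclusion--exclusion, if $f$ is piecewise quasi-polynomial on $\sigma$, then $f\,\one_{\sigma^\epsilon}$ is $\epsilon$-continuous for every $\epsilon$. In particular $f$ itself is $\eta$-continuous for every $\eta\in\sigma$.

\begin{lemma}\label{lem:unique}
Let $f=\sum_j f_j(\,\cdot+\delta_j)$ be a finite sum, where $\delta_j\in\Lambda\cap\cK$ and $f_j$ is $\epsilon_j$-continuous for some $\epsilon_j\in\cK^\circ$. If $f$ vanishes on a translate of $\cK$, then it vanishes on $\cK$.
\end{lemma}

The identity \eqref{eq:unit} below is a form of the existence of a unit in the algebra of a face semigroup \cite{MSS}. We prove it with the filtration of Varchenko and Gelfand \cite{VG}; see \cite{DB} for this filtration in a cone.

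\begin{proof}
We may assume that $f_j=q_j\one_{\sigma_j^{\epsilon_j}}$. Fix a finite set $\mathcal H$ of rational linear forms containing defining inequalities for all the $\sigma_j$. Let $\Phi$ be the ring of functions on $\cK^\circ$ generated by the indicators $H_\ell$ of the sets $\{\ell\geq0\}$, for $\ell\in\mathcal H$. For $\eta\in\Lambda\cap\cK^\circ$ put
\[
(T_\eta\phi)(x)=\lim_{k\to\infty}\phi(x+k\eta).
\]
This ring endomorphism of $\Phi$ fixes $H_\ell$ if $\ell(\eta)=0$, and sends it to a constant otherwise. Moreover $T_\eta T_{\eta'}=T_{\eta+k\eta'}$ for large $k$. We claim that there is a finite sum with integer coefficients
\begin{equation}\label{eq:unit}
\sum_\eta n_\eta T_\eta=\mathrm{id}_\Phi.
\end{equation}

For $J\subset\mathcal H$ write $H_J=\prod_{\ell\in J}H_\ell$. Let $\Phi_d$ be spanned by the $H_J$ with $|J|\leq d$, so that $\Phi_{-1}=0$. Let $|J|=d$. Each $T_\eta$ either fixes or kills the class of $H_J$ in $\Phi_d/\Phi_{d-1}$. If the forms of $J$ have a common zero in $\cK^\circ$, choose an integral one $\eta_J$; then $T_{\eta_J}$ fixes $H_J$. If not, by separation of convex sets some combination $\sum_{\ell\in J}c_\ell\,\ell$ is negative on $\cK^\circ$. Then
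\[
\prod_{c_\ell>0}H_\ell\prod_{c_\ell\leq0}(1-H_\ell)=0,
\]
so $H_J\in\Phi_{d-1}$. Thus the product of all the operators $1-T_{\eta_J}$ maps each $\Phi_d$ into $\Phi_{d-1}$. It is nilpotent, and expanding a vanishing power gives \eqref{eq:unit}.

Let $x\in\cK$. We apply \eqref{eq:unit} to $\one_{\sigma_j}$ at the point $x+t\epsilon_j\in\cK^\circ$, for small $t>0$, and get
\begin{equation}\label{eq:unit2}
\one_{\sigma_j^{\epsilon_j}}(x)=\sum_\eta n_\eta\lim_{k\to\infty}\one_{\sigma_j^{\epsilon_j}}(x+k\eta).
\end{equation}
The limits in $t$ and $k$ commute here. Indeed, in either order they test whether $(\ell(\eta),\ell(x),\ell(\epsilon_j))$ is lexicographically nonnegative for each inequality $\ell\geq0$ of $\sigma_j$.

Now fix $\zeta\in\Lambda\cap\cK$. For large $k$, the value $f(\zeta+k\eta)$ is given by the quasi-polynomial in $k$
\[
p_\eta(k)=\sum_j q_j(\zeta+\delta_j+k\eta)\lim_{k'\to\infty}\one_{\sigma_j^{\epsilon_j}}(\zeta+\delta_j+k'\eta).
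\]
The assumption gives $p_\eta=0$. Since $\zeta+\delta_j\in\cK$, formula \eqref{eq:unit2} gives $f(\zeta)=\sum_\eta n_\eta\,p_\eta(0)=0$.
\end{proof}

\subsection{Hilbert functions and polyhedral divisors}\label{sec:AH}

A \emph{graded domain} is a finitely generated $\Lambda$-graded integral $\CC$-algebra $A$ with $A_0=\CC$. The degrees of its nonzero homogeneous elements generate a cone $\sigma_A$ and a group $\Lambda_A$. Modules are always graded and finitely generated, and $h_E(\zeta)=\dim E_\zeta$ is the Hilbert function of $E$. Every module has a finite filtration whose factors are shifts of quotients $A/\fp$ by homogeneous primes.

For a cone $\sigma$, write $E_\sigma=\bigoplus_{\zeta\in\Lambda\cap\sigma}E_\zeta$. This is the space of torus invariants in $E\otimes\CC[\Lambda\cap(-\sigma)]$. So $A_\sigma$ is a graded domain and $E_\sigma$ is finitely generated over it. By Boutot's theorem \cite{Bo}, rings of invariants of reductive groups inherit rational singularities. Thus $A_\sigma$ has rational singularities if $A$ does.

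We use the following result of Altmann--Hausen \cite[Theorems 3.1 and 3.4]{AH} and Liendo--S\"uss \cite[\S2 and Theorem 3.4]{LS}.

\begin{theo}\label{th:AH}
Let $A$ be a normal graded domain. There are a smooth projective variety $Z$, a simple normal crossing divisor $\sum D_i$ on $Z$, and functions $d_i$ on $\sigma_A$, each a minimum of finitely many rational linear forms, with the following properties. The divisor $\cD(\zeta)=\sum d_i(\zeta)D_i$ is semiample for each rational $\zeta\in\sigma_A$. One has
\[
A=\bigoplus_{\zeta\in\Lambda_A\cap\sigma_A}H^0(Z,\lfloor\cD(\zeta)\rfloor)\subset\CC(Z)[\Lambda_A],
\]
and these two rings have the same fraction field. If $A$ has rational singularities, the divisors $\lfloor\cD(\zeta)\rfloor$ in this sum have no higher cohomology.
\end{theo}

Fix such data. Set $\chi_A(\zeta)=\chi(Z,\lfloor\cD(\zeta)\rfloor)$ for $\zeta\in\Lambda_A\cap\sigma_A$, and $\chi_A(\zeta)=0$ otherwise.

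\begin{lemma}\label{lem:chi}
Let $A$ be a normal graded domain.
\begin{enumerate}
\item The function $\chi_A$ is piecewise quasi-polynomial on $\sigma_A$, and is an integer combination of Hilbert functions of $A$-modules. It equals $h_A$ if $A$ has rational singularities.
\item Let $\sigma\subset\sigma_A$ be a cone. If $A_\sigma$ has rational singularities and the general fiber of $\Spec A\to\Spec A_\sigma$ is unirational, then $\chi_A=h_A$ on $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $\sigma_A$ by finitely many cones $\sigma'$ on which the $d_i$ are linear. By Riemann--Roch, $\chi(Z,\lfloor\cD(\zeta)\rfloor)$ is a polynomial in the $\lfloor d_i(\zeta)\rfloor$. So $\chi_A$ is quasi-polynomial on each $\sigma'$.

Choose generators $\zeta_1,\dots,\zeta_r\in\Lambda_A$ of $\sigma'$ such that the $\cD(\zeta_j)$ are integral and base point free. The set $\Lambda\cap\sigma'$ is a finite union of translates of $\sum\NN\zeta_j$. For any coherent sheaf $\mathcal F$ on $Z$, the module
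\begin{equation}\label{eq:fg}
\bigoplus_{k\in\NN^r}H^i\Big(Z,\mathcal F\otimes\cO\big(\textstyle\sum k_j\cD(\zeta_j)\big)\Big)
\end{equation}
is finitely generated over the symmetric algebra of $\bigoplus A_{\zeta_j}$, by coherence of proper direct images. Hence each $\bigoplus_\zeta H^i(Z,\lfloor\cD(\zeta)\rfloor)$ is finitely generated over $A$. Together with Theorem~\ref{th:AH}, this proves (1).

For (2), let $W$ be the relative spectrum over $Z$ of $\bigoplus_{\zeta\in\Lambda_A\cap\sigma}\cO(\lfloor\cD(\zeta)\rfloor)$. In local coordinates adapted to the $D_i$, this algebra is generated by the monomials of a rational polyhedral cone, as in \cite[\S2]{LS}. So $W$ is \'etale locally toric and has rational singularities. Choosing $\zeta_j$ as above inside $\sigma$ shows that $W$ is finite over $Z\times\Spec A_\sigma$. Thus $W\to\Spec A_\sigma$ is projective and surjective. Its general fiber is unirational, because $\CC(W)\subset\Frac A$.

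By a theorem of Koll\'ar, the structure sheaf has no higher direct images under a projective surjection with unirational general fiber between varieties with rational singularities. (Apply \cite[Theorem 7.1]{Ko} after resolving and compactifying the source and the target.) Therefore $H^i(W,\cO_W)=0$ for $i>0$, which gives (2).
\end{proof}

\begin{lemma}\label{lem:module}
Every graded domain $A$ has a torsion-free module $E$ such that $h_E$ is piecewise polynomial on $\sigma_A$ and positive on $\Lambda\cap\sigma_A$.
\end{lemma}

\begin{proof}
Replacing $A$ by its normalization, we can use Theorem~\ref{th:AH}. Choose $N$ such that the $Nd_i$ take integer values on $\Lambda\cap\sigma_A$. Kawamata's covering lemma \cite[Proposition 4.1.12]{La} gives a finite surjection $\pi:Z'\to Z$ from a smooth variety such that each divisor $\pi^*D_i$ is divisible by $N$. Let $H=K_{Z'}+(\dim Z'+1)H_0$, with $H_0$ very ample, and set
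\[
E=\bigoplus_{\zeta\in\Lambda\cap\sigma_A}H^0(Z',H+\pi^*\cD(\zeta))\subset\CC(Z')[\Lambda].
\]
The $d_i$ are superadditive, so $E$ is a torsion-free $A$-module. It is finitely generated by \eqref{eq:fg}. The divisors $\pi^*\cD(\zeta)$ are integral and nef. By Kodaira vanishing and Castelnuovo--Mumford regularity, $H+\pi^*\cD(\zeta)$ has no higher cohomology and is globally generated. We conclude by Riemann--Roch.
\end{proof}

\subsection{Lifting prime ideals}

We call a homogeneous prime $\fp$ of a graded domain $R$ \emph{wide} if $\dim\sigma_{R/\fp}=\dim\sigma_R$.

\begin{lemma}\label{lem:lift}
Let $A$ be a graded domain and $\Sigma$ a cone. Let $R\subset A_\Sigma$ be a graded subalgebra over which $A_\Sigma$ is finite, and let $\fp$ be a wide prime of $R$. For each $\eta\in\Lambda\cap\sigma_A$, there is a homogeneous prime $\fP$ of $A$ such that $\fP\cap R=\fp$ and $\sigma_{A/\fP}$ contains $\zeta+t\eta$ for some $\zeta\in\Sigma$ and $t>0$.
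\end{lemma}

\begin{proof}
Choose a $\ZZ$-valued valuation $\nu$ of $\Frac A$ that is nonnegative on $R$ with center $\fp$; it is the trivial one if $\fp=0$. Let $a_i$ be nonzero homogeneous generators of $A$, of degrees $\mu_i$. For $\mu\in\sigma_A$ set
\[
\phi(\mu)=\inf\Big\{\sum t_i\,\nu(a_i)\ :\ t_i\geq0,\ \sum t_i\mu_i=\mu\Big\}.
\]
A monomial in the $a_i$ whose degree lies in $\Sigma$ is integral over $R$. So $\phi\geq0$ at the rational points of $\sigma_A\cap\Sigma$, and in particular $\phi(0)=0$. By linear programming duality, $\phi$ is therefore a maximum of finitely many rational linear forms. We have $\nu(a)\geq\phi(\mu)$ for $a\in A_\mu$, so $\phi=0$ on $\sigma_{R/\fp}$.

Take a rational point $\zeta$ in the relative interior of $\sigma_{R/\fp}$. There is a rational linear form $\ell\leq\phi$ that agrees with $\phi$ at $\zeta+t\eta$ for all small $t\geq0$. It is nonpositive on $\sigma_{R/\fp}$ and vanishes at $\zeta$, so it vanishes on $\sigma_{R/\fp}$. Since $\fp$ is wide, it vanishes on $\sigma_R$.

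Let $\fP$ be spanned by the homogeneous $a\in A$ with $\nu(a)>\ell(\deg a)$. The inequality $\nu(a)\geq\ell(\deg a)$ always holds, so $\fP$ is a prime ideal, and $\fP\cap R=\fp$. For small rational $t>0$, the infimum $\phi(\zeta+t\eta)$ is attained at rational $t_i$. Clearing denominators gives a monomial outside $\fP$ whose degree is a positive multiple of $\zeta+t\eta$.
\end{proof}

\section{Preliminaries on branching algebras}

\subsection{Translates of the multiplicity function}

Let $X=\bG/\bB$. For $\zeta\in\Lambda$, let $\cL(\zeta)$ be the associated $\bG$-linearized line bundle, normalized so that $H^0(X,\cL(\zeta))=V_\zeta^*$ for dominant $\zeta$. Set
\[
\mathcal A=\bigoplus_{\zeta\in\Lambda\cap\cK}H^0(X,\cL(\zeta)),\qquad A_G=\mathcal A^G.
\]
Then $A_G$ is a graded domain with Hilbert function $m_G$, and $\sigma_{A_G}$ is the Horn cone. The algebra $\mathcal A$ has rational singularities \cite{KR}, hence so has $A_G$.

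The Horn cone meets $\cK^\circ$. Indeed, let $\hat\lambda$ be a strictly dominant weight of $\hG$. The stabilizer in $G$ of its highest weight line is a solvable parabolic subgroup, hence is $B$. So $\hat\lambda|_T$ is strictly dominant, and $m_G(-w_0(\hat\lambda|_T),\hat\lambda)\neq0$, where $w_0$ is the longest element of the Weyl group of $G$. By Lemma~\ref{lem:chi}, $m_G$ is therefore $\eta$-continuous for some $\eta\in\cK^\circ$.

\begin{prop}\label{prop:translates}
Let $f$ be an integer combination of Hilbert functions of $A_G$-modules. Assume that $f$ is $\epsilon$-continuous for some $\epsilon\in\cK^\circ$. Then there are finitely many dominant weights $\delta$ and integers $n_\delta$ such that
\[
f(\zeta)=\sum_\delta n_\delta\,m_G(\zeta+\delta)\qquad\text{for all }\zeta\in\Lambda\cap\cK.
\]
\end{prop}

\begin{proof}
Write $f\sim g$ if $f$ and $g$ agree on a translate of $\cK$. By Lemma~\ref{lem:unique}, it suffices to prove that every $A_G$-module $E$ satisfies
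\begin{equation}\label{eq:deep}
h_E\sim\sum_\delta n_\delta\,m_G(\,\cdot+\delta)
\end{equation}
for some integers $n_\delta$ and dominant weights $\delta$.

We first prove \eqref{eq:deep} with arbitrary $\delta\in\Lambda$. The $G$-equivariant $\mathcal A$-module $M=\mathcal A\otimes_{A_G}E$ satisfies $M^G=E$. The algebra $\mathcal A$ is a Laurent polynomial ring over the multihomogeneous coordinate ring of $X$ given by the fundamental weights. So $M$ defines a $G$-linearized coherent sheaf $\mathcal F$ on $X$, and Serre's theorems give
\[
h_E(\zeta)=\sum_i(-1)^i\dim H^i(X,\mathcal F\otimes\cL(\zeta))^G
\]
on a translate of $\cK$. The right-hand side depends only on the class of $\mathcal F$ in $K^G(X)$. Since $\hG$ has a simply connected derived subgroup,
\[
K^G(X)=K^T(\hG/\hat B)=R(T)\otimes_{R(\hG)}R(\hat T),
\]
where $R(\cdot)$ is the representation ring; see \cite{Me}. Thus $[\mathcal F]=\sum n_\delta[\cL(\delta)]$ for some integers $n_\delta$. The Borel--Weil--Bott theorem now gives \eqref{eq:deep}.

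To make the weights $\delta$ dominant, we use Noetherian induction on the support of $E$. We may assume that $E$ is a shift of $A_G/\fP$, with $\fP$ a homogeneous prime. If $\sigma_{A_G/\fP}$ lies in a wall of $\cK$, then $h_E\sim0$. Otherwise $A_G/\fP$ has a nonzero element $a$ of some degree $\eta\in\cK^\circ$. Multiplication by $a^k$ shows that $h_E(\,\cdot+k\eta)-h_E$ is the Hilbert function of a module of smaller support, to which the induction applies. By the first step,
\[
h_E(\,\cdot+k\eta)\sim\sum_\delta n_\delta\,m_G(\,\cdot+\delta+k\eta),
\]
and all the weights $\delta+k\eta$ are dominant for large $k$.
\end{proof}

\subsection{Restriction to a fixed point component}

As in \cite{Re21,CR}, consider the subvarieties $C=\bL v^{-1}\bB/\bB$ and $C^+=\bP v^{-1}\bB/\bB$ of $X$, and the morphism
\[
\Pi:Y=G\times^P\overline{C^+}\longrightarrow X.
\]
The variety $Y$ is projective and normal. The fibers of $\Pi$ are the intersections of $G/P$ with the translates of $\overline{\bB v\bP/\bP}$. By Kleiman transversality, \eqref{eq:hyp} means that $\Pi$ is surjective.

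The variety $C$ is the complete flag variety of $\bL$, and $\cL(\zeta)|_C$ corresponds to the weight $v^{-1}\zeta$. Set
\[
A_L=\bigoplus_{\zeta\in\Lambda}H^0(C,\cL(\zeta))^L,\qquad\text{so that}\quad h_{A_L}(\zeta)=m_L(v^{-1}\zeta).
\]
This is the branching algebra of $L\to\hL$, with its grading transported by $v$. The previous subsection applies to it, with the chamber $\cK_L=\{\zeta:v^{-1}\zeta\text{ is $\bL$-dominant}\}$. By the minimality of $v$, we have $\cK\subset\cK_L$.

The first assertion of the next lemma is due to Ressayre \cite{Re21}.

\begin{lemma}\label{lem:finite}
For $\zeta\in\Lambda\cap\Sigma$, restriction gives an isomorphism
\[
H^0(Y,\Pi^*\cL(\zeta))^G=H^0(\overline{C^+},\cL(\zeta))^P\simeq H^0(C,\cL(\zeta))^L.
\]
The restriction map $(A_G)_\Sigma\to(A_L)_\Sigma$ is injective and finite.
\end{lemma}

\begin{proof}
The space $H^0(\overline{C^+},\cL(\zeta))$ is dual to the $\bP$-submodule of $V_\zeta$ generated by an extremal vector of weight $v^{-1}\zeta$. Its $\tau$-weights are therefore nonpositive. Its part of weight zero is fixed by the unipotent radical of $\bP$ and restricts isomorphically onto $H^0(C,\cL(\zeta))$. This gives the isomorphism. Injectivity follows because $\Pi$ is surjective.

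The restriction maps $H^0(X,\cL(\zeta))\to H^0(C,\cL(\zeta))$ are surjective. Hence $\Spec\bigoplus_{\zeta\in\Lambda\cap\Sigma}H^0(C,\cL(\zeta))$ is a closed $L$-stable subvariety of the $\tau$-fixed locus of $\Spec\mathcal A_\Sigma$. Luna \cite{Lu75} proved that $U^H/\!/N_G(H)\to U/\!/G$ is finite for any affine $G$-variety $U$ and any reductive subgroup $H$. We apply this to the image $H$ of $\tau$, noting that $L$ has finite index in $N_G(H)$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

Set $R=(A_G)_\Sigma$. By Lemma~\ref{lem:finite}, $F=\sigma_R=\sigma_{A_L}\cap\Sigma$. The function $h_R=\one_\Sigma\,m_G$ is piecewise quasi-polynomial on $F$, by Lemma~\ref{lem:chi}. Let $V$ be the linear span of $F$, and let $\Lambda_F=\Lambda\cap V$.

\subsection{Proof of Theorem~\ref{th:main}}

Fix $\epsilon\in F$ lying on no rational linear hyperplane of $V$. We first attach to each wide prime a module whose Hilbert function has the desired form.

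\begin{lemma}\label{lem:gp}
For each wide prime $\fp$ of $R$, there is a torsion-free $R/\fp$-module $E(\fp)$ whose Hilbert function $g_\fp$ has the following properties.
\begin{enumerate}
\item $g_\fp=h\,\one_{\rho^\epsilon}$, where $\rho$ is a cone with $\sigma_{R/\fp}\subset\rho\subset F$, and $h$ is piecewise polynomial on $\rho$ and positive on $\Lambda\cap\rho$.
\item On $\Lambda\cap\Sigma$, the function $g_\fp$ is an integer combination of functions $\zeta\mapsto m_L(v^{-1}\zeta+\delta)$, with $\delta$ dominant for $\bL$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:lift} to $A_L$, with $\eta\in\Lambda\cap\sigma_{A_L}\cap\cK_L^\circ$. We get a prime $\fP$ over $\fp$ such that $\sigma=\sigma_{A_L/\fP}$ contains a point $\eta'$ of $\cK_L^\circ$. Let $E$ be the $A_L/\fP$-module given by Lemma~\ref{lem:module}. By \eqref{eq:eps}, the sum $E'$ of the $E_\zeta$ with $\zeta\in\sigma^\epsilon$ is a submodule, and
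\[
h_{E'}=h_E\,\one_{\sigma^\epsilon}=h_E\,\one_{\sigma^{\epsilon+s\eta'}}
\]
for small $s>0$. Since $\epsilon+s\eta'\in\cK_L^\circ$, Proposition~\ref{prop:translates} for $L\to\hL$ applies to $h_{E'}$.

Put $E(\fp)=E'_\Sigma$. This is a finitely generated torsion-free $R/\fp$-module, and (2) holds. Since $\Sigma^\epsilon=\Sigma$, property (1) holds with $\rho=\sigma\cap\Sigma$.
\end{proof}

\begin{lemma}\label{lem:period}
If $\fp$ is a wide prime of $R$, then $e\Lambda_F\subset\Lambda_{R/\fp}$.
\end{lemma}

\begin{proof}
The lattice points in the relative interior of $\sigma_{R/\fp}$ generate $\Lambda_F$. Let $\zeta$ be one of them, and let $X'$ be the partial flag variety of $\bG$ on which $\cL(\zeta)$ is ample. This variety is covered by $T$-stable charts isomorphic to $T$-modules whose weights occur in the Lie algebra of $\hG$. So $e$ kills the component group of every $T$-stabilizer in $X'$. Every semisimple element of $G$ is conjugate into $T$. By the Jordan decomposition, $g^e\in G_x^\circ$ for all $x\in X'$ and $g\in G_x$.

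If $x$ is semistable, $G_x^\circ$ acts trivially on the fiber of $\cL(\zeta)$ at $x$. Hence $G_x$ acts trivially on that of $\cL(e\zeta)$. By Kempf's descent lemma \cite[Th\'eor\`eme 2.3]{DN}, $\cL(e\zeta)$ descends to an ample line bundle on the quotient $\Proj\bigoplus_kR_{k\zeta}$. The ideal $\fp$ defines a point of this scheme, so $R_{ke\zeta}\not\subset\fp$ for all large $k$. Thus $e\zeta\in\Lambda_{R/\fp}$.
\end{proof}

\subsubsection{The formula away from hyperplanes}
Consider finite sums $\sum a_\fp g_\fp$ over wide primes, with $a_\fp:\Lambda_F/e\Lambda_F\to\QQ$. Let $\cM$ be the $\QQ$-vector space of functions on $\Lambda_F$ that agree with such a sum outside finitely many affine hyperplanes of $V$. We claim that $h_E\in\cM$ for every $R$-module $E$ with degrees in $\Lambda_F$.

We use Noetherian induction on the support. It suffices to treat the functions $h_{R/\fp}(\,\cdot-\mu)$, for $\mu\in\Lambda_F$ and $\fp$ a homogeneous prime, assuming the claim for modules supported on a proper closed subset of $\Spec R/\fp$. If $\fp$ is not wide, this function is supported on a hyperplane and belongs to $\cM$.

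Let $\fp$ be wide. If $a\in R/\fp$ is nonzero of degree $\alpha$, multiplication by $a$ and the induction hypothesis give
\[
h_{R/\fp}(\,\cdot-\mu)-h_{R/\fp}(\,\cdot-\mu-\alpha)\in\cM.
\]
So the class of $h_{R/\fp}(\,\cdot-\mu)$ modulo $\cM$ depends only on the coset $\Gamma=\mu+\Lambda_{R/\fp}$. Consider the direct summand of $E(\fp)$ formed by the degrees in $\Gamma$. It is nonzero by Lemma~\ref{lem:gp}(1), because $\rho^\epsilon$ contains the interior of $\sigma_{R/\fp}$ in $V$. It is torsion-free, so it has rank $r\geq1$ over $R/\fp$. A prime filtration of it has $r$ factors that are shifts of $R/\fp$ by elements of $\Gamma$, and the other factors have smaller support. Hence
\[
r\,h_{R/\fp}(\,\cdot-\mu)\equiv\one_\Gamma\,g_\fp\pmod{\cM}.
\]
The right-hand side lies in $\cM$ by Lemma~\ref{lem:period}, and the claim follows. Taking $E=R$, we get
\begin{equation}\label{eq:generic}
h_R=\sum_\fp a_\fp\,g_\fp
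\end{equation}
on $\Lambda_F$, outside finitely many affine hyperplanes.

\subsubsection{The formula everywhere}
Choose a finite arrangement of rational linear hyperplanes in $V$ such that all the cones used to describe $h_R$ and the $g_\fp$ in \eqref{eq:generic} are unions of faces. Let $\gamma$ run over the closures of its chambers. By the choice of $\epsilon$, a point $x$ lies in $\gamma^\epsilon$ exactly when $x+t\epsilon$ is interior to $\gamma$ for small $t>0$, and the sets $\gamma^\epsilon$ cover $V$.

On $\gamma^\epsilon$, each $g_\fp$ is a polynomial $p_{\fp,\gamma}$, by Lemma~\ref{lem:gp}(1). Since $F^\epsilon=F$, the function $h_R$ is likewise a quasi-polynomial $q_\gamma$ on $\gamma^\epsilon$. A quasi-polynomial on $\Lambda_F$ that vanishes on an open cone minus finitely many hyperplanes is zero. So \eqref{eq:generic} gives identities of quasi-polynomials on $\Lambda_F$:
\begin{equation}\label{eq:qp}
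q_\gamma=\sum_\fp a_\fp\,p_{\fp,\gamma}.
\end{equation}
These in turn imply that \eqref{eq:generic} holds on all of $\Lambda_F$.

Suppose that $\Lambda'$ is a period lattice of the face. View both sides of \eqref{eq:qp} as polynomials on $V$ with periodic coefficients, and average these coefficients over translations by $\Lambda'\cap V$. The left-hand side does not change. Hence \eqref{eq:qp}, and with it \eqref{eq:generic}, remains true when each $a_\fp$ is replaced by its average.

For either choice of $\Lambda'$ in the theorem, the $a_\fp$ are now functions on $\Lambda_F/(\Lambda'\cap V)$. Extend them to $\Lambda/\Lambda'$. Both sides of \eqref{eq:generic} vanish outside $F$, so $m_G=\sum a_\fp g_\fp$ on all of $\Lambda\cap\Sigma$. Lemma~\ref{lem:gp}(2) completes the proof.\qed

\subsection{Proof of Theorem~\ref{th:converse}}

Consider
\[
A=\bigoplus_{\zeta\in\Lambda\cap\cK}H^0(Y,\Pi^*\cL(\zeta))^G=\bigoplus_{\zeta\in\Lambda\cap\cK}H^0(\overline{C^+},\cL(\zeta))^P.
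\]
Since $Y$ is normal and $\Pi$ is proper and surjective, $A$ is a normal graded domain and a finite extension of $A_G$. In particular $\sigma_A$ is the Horn cone, which meets $\cK^\circ$. By Lemma~\ref{lem:chi}(1) and Proposition~\ref{prop:translates}, we have
\[
\chi_A(\zeta)=\sum_\theta b_\theta\,m_G(\zeta+\theta)\qquad\text{for }\zeta\in\Lambda\cap\cK,
\]
with integers $b_\theta$ and dominant weights $\theta$. By Lemma~\ref{lem:finite}, $A_F=A_\Sigma=(A_L)_\Sigma$. This algebra has rational singularities, and its Hilbert function on $\Sigma$ is $m_L(v^{-1}\zeta)$. Both $\chi_A$ and $h_A$ vanish on $\Sigma\setminus F$. By Lemma~\ref{lem:chi}(2), it remains to prove that the general fiber of $\Spec A\to\Spec A_F$ is unirational.

Let $\tilde C=\Spec\bigoplus_{\zeta\in\Lambda\cap F}H^0(C,\cL(\zeta))$, so that $\Spec A_F=\tilde C/\!/L$. The variety $\tilde C$ has an open $\bL$-orbit. This orbit is a principal bundle over a flag variety of $\bL$, under the torus with character group $\Lambda_F$. It contains the nonvanishing locus of every homogeneous function whose degree lies in the relative interior of $F$. Since $A_F$ contains a nonzero function of this kind, the general fiber of $\tilde C\to\tilde C/\!/L$ lies in the smooth locus of $\tilde C$. By Luna's slice theorem \cite{Lu73}, this general fiber is a homogeneous vector bundle over an $L$-orbit. It is therefore unirational.

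Evaluating sections at the points $p\dot v^{-1}$, where $p\in\bP$ and $\dot v$ represents $v$, embeds $A$ in $\CC[\bP]$. The elements of $A_F$ are invariant under the unipotent radical of $\bP$, by the proof of Lemma~\ref{lem:finite}. So the composite $\bP\to\Spec A\to\Spec A_F$ is equal to
\[
\bP\longrightarrow\bL\longrightarrow\tilde C\longrightarrow\tilde C/\!/L.
\]
By the Bruhat decomposition, and because $\Lambda_F$ is saturated in $\Lambda$, the variety $\bP$ is birational over $\tilde C$ to the product of $\tilde C$ and an affine space. So the general fiber of $\bP\to\Spec A_F$ is unirational. It dominates the general fiber of $\Spec A\to\Spec A_F$.\qed

\section{Examples}

\subsection{Littlewood--Richardson coefficients}\label{sec:LR}

For $I=\{i_1<\dots<i_r\}\subset\{1,\dots,n\}$, let $\overline I$ be the complement of $I$, and let $\delta_I$ be the partition conjugate to $(i_r-r,\dots,i_1-1)$. For a partition $\lambda$ with at most $n$ parts, let $\lambda_I=(\lambda_i)_{i\in I}$. The Schubert coefficient of $(I,J,K)$ is $c=c_{\delta_I,\delta_J}^{\delta_K}$. Assume that $c\neq0$ and $|\lambda_I|+|\mu_J|=|\nu_K|$. We recall how \eqref{eq:LR} follows from \cite{Re11}; see also \cite{Ri}.

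We may assume $|\lambda|+|\mu|=|\nu|$, since otherwise both sides vanish. For large $N$, consider the variety of flags $U_{n-r}\subset U_n\subset\CC^N$. It fibers over $\Gr(n,N)$ with fiber $\Gr(n-r,n)$. It also fibers over $\Gr(n-r,N)$ with fiber $\Gr(r,N-n+r)$. Take the Schubert variety with class $\lambda$ in the first base and $\delta_I$ in the first fiber. It has class $\lambda_{\overline I}+\delta_I$ in the second base and $\lambda_I$ in the second fiber.

For the three classes attached to $(\lambda,I)$, $(\mu,J)$ and $(\nu,K)$, the degrees add up in both bases and in both fibers. Under this condition, the structure constant is the product of those of the base and the fiber \cite{Re11}. Comparing the two fibrations gives \eqref{eq:LR}. Thus a single term suffices in Theorem~\ref{th:main} for these faces.

\subsection{Kronecker coefficients}\label{sec:kron}

Let $G=\SL_n\times\SL_n$ act on the space $M_n$ of matrices by $(g,h)\cdot x=gxh^{-1}$, and let $\hG=\SL(M_n)$. Let $\tau(t)$ be $\mathrm{diag}(t^{n-1},t^{-1},\dots,t^{-1})$ in both factors. Its weights on $M_n$ are $n$, $0$ and $-n$, and the zero weight space is $M_1\oplus M_{n-1}$.

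A point of $X$ includes a complete flag in $M_n$, hence a plane of matrices. Choose $v$ so that $\overline{C^+}$ is the locus where all the matrices of this plane preserve the first coordinate line. Then $\Pi$ has degree $c=n$, the number of eigenlines of a general pencil.

On the successive quotients of a flag in $C$, the weights of $\tau$ are $0,0$, followed by the remaining weights in increasing order. So $\langle v^{-1}\varpi,\tau\rangle$ vanishes for the first two fundamental weights $\varpi$ of $\hG$, and is negative for the others. It is also negative for the fundamental weights of $G$, since no condition is imposed on the flags of $G$. Thus $\Sigma$ is a face of $\cK$, and its lattice points are the partitions $\lambda=(\lambda_1,\lambda_2)$.

Both multiplicities vanish unless $|\lambda|=nk$ for some integer $k$. In that case $m_G(\lambda)$ is the Kronecker coefficient of $\lambda,(k^n),(k^n)$. Put $a=\lambda_1-\lambda_2$, and write $S^a$ for the $\SL_2$-module $S^a\CC^2$. Classically, the $G$-invariants of a pair of matrices $(x,y)$ are freely generated by the coefficients of the binary form $\det(sx+ty)$. With the Cauchy formula, this gives
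\[
m_G(\lambda)=[S^k(S^n):S^a],\qquad m_L(v^{-1}\lambda)=[S^k\otimes S^k(S^{n-1}):S^a].
\]

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $n=2$. Adding $(1,1)$ to $\lambda$ twists the $\bL$-modules by the determinant of $M_1\oplus M_1$, which is trivial on $L$. So every function $\lambda\mapsto m_L(v^{-1}\lambda+\delta)$ is invariant under this translation. But $m_G(0,0)=1$ and $m_G(1,1)=0$.

Let $n=3$. Let $H_G$ and $H_L$ be the generating series of the two multiplicities, where $\lambda$ is recorded by $x^kz^a$. The first is the classical series of covariants of the binary cubic:
\[
H_G=\frac{1+x^3z^3}{(1-xz^3)(1-x^2z^2)(1-x^4)}.
\]
Comparing characters gives $S^k\otimes S^k(S^2)\simeq S^k(S^3)\oplus\big(S^1\otimes S^{k-1}(S^3)\big)$. By the Clebsch--Gordan rule,
\[
H_L=(1+xz+xz^{-1})H_G-\frac{xz^{-1}}{1-x^4}.
\]
So $H_L/H_G$ has a pole along the curve $1-xz+x^2z^2=0$. In a formula as in (2), only the weights $\theta\in\Sigma$ would contribute, because $\Sigma$ is a face of $\cK$. Then $H_L/H_G$ would be a polynomial in $x^{1/3}$ and $z$, a contradiction.
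\end{proof}

We finish with an explicit instance of Theorem~\ref{th:main} for $n=3$. Set $u(k_1,k_2;a)=[S^{k_1}\otimes S^{k_2}(S^2):S^a]$. Let $\varepsilon$ be $1$, $-1$ or $0$ according as $\lambda_2\equiv0$, $1$ or $2$ modulo $3$. Then, for $|\lambda|=3k$,
\begin{equation}\label{eq:cubic}
\begin{split}
3\,m_G(\lambda)={}&(2-\varepsilon)\,u(k+2,k+1;a)-(1+\varepsilon)\,u(k+2,k+2;a)\\
&+\varepsilon\,u(k+3,k+2;a+1)+\varepsilon\,u(k+3,k+3;a+1).
\end{split}
\end{equation}
The four terms are of the form $m_L(v^{-1}\lambda+\delta)$. Up to characters of $L$, the shifts are the dominant weights $(2,2)$, $(3,3)$, $(4,3)$ and $(5,4)$ of $\GL(M_1\oplus M_2)$.

To prove \eqref{eq:cubic}, put $U=S^{k+2}$. Hermite reciprocity gives $\wedge^3U=S^k(S^3)$, $\wedge^2U=S^{k+1}(S^2)$ and $S^2U=S^{k+2}(S^2)$. Newton's identity reads
\[
3\wedge^3U=2\,U\otimes\wedge^2U-U\otimes S^2U+\psi^3U,
\]
where $\psi^3$ is the Adams operation, and $[\psi^3U:S^a]=\varepsilon$. Hence
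\[
3\,m_G(\lambda)=2u(k+2,k+1;a)-u(k+2,k+2;a)+\varepsilon.
\]
Finally, for $0\leq a\leq3l$ with $a\equiv l\pmod 2$,
\[
u(l,l-1;a)+u(l,l;a)=[(S^l)^{\otimes3}:S^a]=1+\min\big(a,\tfrac{3l-a}{2}\big).
\]
This quantity increases by $1$ when $(l,a)$ passes from $(k+2,a)$ to $(k+3,a+1)$. Multiplying the term $\varepsilon$ by this difference gives \eqref{eq:cubic}.

\end{document}
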